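\documentclass[12pt]{article}
\usepackage{a4wide,amsthm,amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\PP{{\cal P}}
\newcommand\RR{{\mathbb R}}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{The feasible region of pattern densities is a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garbe, Kr\'al', Malekshahian and Penaguiao determined the dimension of the feasible region of densities of permutation patterns of size at most $k$: in the coordinates given by non-trivial Lyndon permutations, the region contains a ball. We prove that the region \emph{is} a ball. For every $k\ge 2$, a homeomorphism of the ambient Euclidean space maps it onto the closed unit ball; for $k\ge 3$, no such homeomorphism is bi-Lipschitz. We also show that the feasible regions of graphs and of tournaments with at most $k$ vertices are balls, which strengthens the dimension theorems of Erd\H os, Lov\'asz and Spencer and of Kr\'al', Lamaison, Prorok and Shu. The proof combines direct sums of limit objects with the Edwards--Quinn characterization of topological manifolds.
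\end{abstract}

\section{Introduction}
\label{sec:intro}

Many extremal problems ask for a piece of the boundary of a feasible region, i.e., of the set of all limit values that the densities of small substructures can take simultaneously in a large structure. Explicit descriptions of such regions are rare, which makes their general geometric properties of interest. Erd\H os, Lov\'asz and Spencer~\cite{ErdLS79} proved that the region formed by the densities of non-trivial connected graphs with at most $k$ vertices has an interior point, and that these densities determine those of all other graphs with at most $k$ vertices. This gives the dimension of the region. In this paper, we determine the regions for permutations, graphs and tournaments up to a homeomorphism of the ambient space.

We phrase the results in terms of combinatorial limits; the definitions can be found in Section~\ref{sec:prelim}. Let $\PP^L_k$ be the set of non-trivial Lyndon permutations of size at most $k$, and let
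\[F_k=\left\{\left(d(\sigma,\Pi)\right)_{\sigma\in\PP^L_k}:\ \Pi\mbox{ is a permuton}\right\}\subseteq\RR^{\PP^L_k}.\]
Glebov et al.~\cite{GleHKKKL17} established the independence of the densities of indecomposable permutations. Building on work of Vargas~\cite{Var14}, Borga and Penaguiao~\cite{BorP20} bounded the dimension of the feasible region by $\lvert\PP^L_k\rvert$ and conjectured that equality holds. The following theorem confirmed their conjecture.

\begin{theorem}[{Garbe, Kr\'al', Malekshahian and Penaguiao~\cite{GarKMP23}}]
\label{thm:dim}
For every $k\ge 2$, the set $F_k$ has non-empty interior in $\RR^{\PP^L_k}$. Moreover, for every permutation $\pi$, there is a polynomial $p_\pi$ such that
$d(\pi,\Pi)=p_\pi\bigl((d(\sigma,\Pi))_{\sigma\in\PP^L_{\lvert\pi\rvert}}\bigr)$
for every permuton $\Pi$.
\end{theorem}

Theorem~\ref{thm:dim} describes $F_k$ near one point. Globally, the region is complicated; see the recent survey of Borga, F\'eray and Winkler~\cite{BorFW26}. Kenyon, Kr\'al', Radin and Winkler~\cite{KenKRW20}, who also studied connectivity properties of regions given by two patterns, showed that already the densities of $12$ and $123$ fill Razborov's scalloped triangle, whose boundary consists of infinitely many algebraic arcs. For graphs, Hatami and Norin~\cite{HatN19} found feasible regions with hyperplane sections whose boundary has nowhere differentiable parts. Our main result says that the topology of $F_k$ is nevertheless as simple as it can be. Call a subset of $\RR^n$ a \emph{flat ball} if some homeomorphism of $\RR^n$ maps it onto the closed unit ball.

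\begin{theorem}
\label{thm:main}
For every $k\ge 2$, the set $F_k$ is a flat ball in $\RR^{\PP^L_k}$.
\end{theorem}

In particular, $F_k$ is a topological manifold with boundary, its interior is an open ball dense in $F_k$, and its boundary is a sphere. The feasible region of the densities of \emph{all} patterns of size at most $k$ is the graph of a polynomial map on $F_k$, and so it is homeomorphic to a closed ball of dimension $\lvert\PP^L_k\rvert$, too.

Kr\'al', Lamaison, Prorok and Shu~\cite{KraLPS23} proved the analogue of Theorem~\ref{thm:dim} for tournaments. They informally describe feasible regions as manifolds with boundary, but the dimension theorems themselves make no assertion about boundary points. Our method justifies this description for graphs and tournaments as well.

\begin{theorem}
\label{thm:other}
The feasible region of densities of non-trivial connected graphs with at most $k$ vertices is a flat ball for every $k\ge 2$. The feasible region of densities of non-trivial Lyndon tournaments with at most $k$ vertices is a flat ball for every $k\ge 3$.
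\end{theorem}

Theorem~\ref{thm:main} has no smooth or even Lipschitz counterpart.

\begin{proposition}
\label{prop:lip}
If $k\ge 3$, then there is no bi-Lipschitz homeomorphism between $F_k$ and the closed unit ball in $\RR^{\PP^L_k}$.
\end{proposition}

The proof of Theorem~\ref{thm:main} never identifies the boundary of $F_k$. Taking direct sums with a fixed permuton that represents an interior point gives a smooth deformation of the ambient space that pushes $F_k$ into its interior. In Section~\ref{sec:crit}, we show that such a deformation forces the boundary to be a generalized manifold, and to be a genuine sphere if the deformation preserves enough functions. In Section~\ref{sec:large}, we obtain these functions from six indecomposable permutations of size four. The case $k=3$ needs a different argument, which is given in Section~\ref{sec:three}.

\section{Preliminaries}
\label{sec:prelim}

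This section collects the definitions and the published results that we use. The interior and the boundary of a set $A$ are denoted by $\inte A$ and $\partial A$. We write $D^n$ for the closed unit ball in $\RR^n$ and $S^{n-1}$ for its boundary. Maps between topological spaces are always continuous.

\subsection{Permutations and permutation limits}

The size of a permutation $\pi$ is denoted by $\lvert\pi\rvert$, and $\pi$ is \emph{non-trivial} if $\lvert\pi\rvert\ge 2$. The \emph{direct sum} $\alpha\oplus\beta$ is obtained by writing $\alpha$ and then $\beta$ with all its values increased by $\lvert\alpha\rvert$. A permutation that is not a direct sum of two (non-empty) permutations is \emph{indecomposable}. Order the indecomposable permutations by size, breaking ties lexicographically. Each permutation is a direct sum of a unique sequence of indecomposable ones, and it is \emph{Lyndon} if this sequence is lexicographically smaller than all its non-empty proper suffixes. So, indecomposable permutations are Lyndon, $\PP^L_2=\{21\}$ and $\PP^L_3=\{21,132,231,312,321\}$.

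A \emph{permuton} is a Borel probability measure on $[0,1]^2$ with uniform marginals. The \emph{density} $d(\sigma,\Pi)$ is the probability that $\lvert\sigma\rvert$ independent points sampled from $\Pi$, read from left to right, have their heights ordered as $\sigma$. The space of permutons is compact and densities are continuous on it~\cite{HopKMRS13}, so $F_k$ is compact. Densities can be defined in the same way for any probability measure on $\RR^2$ with atomless marginals. Applying the marginal distribution functions to the two coordinates turns such a measure into a permuton with the same densities.

\subsection{Graph and tournament limits}

A measurable function $W:[0,1]^2\to[0,1]$ is a \emph{graphon} if $W(x,y)=W(y,x)$ for all $x,y$, and a \emph{tournamenton} if $W(x,y)+W(y,x)=1$ for all $x,y$. The \emph{density} $\hom(G,W)$ of a graph $G$ in a graphon, or of a tournament $G$ in a tournamenton, is the integral of $\prod_{uv\in E(G)}W(x_u,x_v)$ over $[0,1]^{V(G)}$. The feasible region of a finite family of graphs or tournaments is the set of the vectors of their densities; it is compact, since it is the set of limit points of the corresponding vectors of large finite graphs or tournaments~\cite{Lov12,KraLPS23}.

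The direct sum $T_1\oplus T_2$ of tournaments has all edges between the two parts directed towards $T_2$. \emph{Lyndon tournaments} are defined in the same way as Lyndon permutations, with strongly connected tournaments in place of indecomposable permutations. Graphs and tournaments are \emph{non-trivial} if they have at least two vertices.

\begin{theorem}[{\cite{ErdLS79} for graphs, \cite{KraLPS23} for tournaments}]
\label{thm:dimother}
Each of the regions in Theorem~\ref{thm:other} has non-empty interior. The density of any tournament $T$ is a polynomial in the densities of non-trivial Lyndon tournaments with at most $\lvert V(T)\rvert$ vertices.
\end{theorem}

\subsection{Generalized manifolds}

A \emph{Euclidean neighborhood retract} (ENR) is a space homeomorphic to a retract of an open subset of a Euclidean space. We write $H_i(Y\mid y)$ for the local singular homology group $H_i(Y,Y\setminus\{y\};{\mathbb Z})$. A \emph{generalized $n$-manifold} is an ENR $Y$ such that $H_i(Y\mid y)\cong H_i(\RR^n\mid 0)$ for all $i$ and all $y\in Y$. Both ENRs and generalized manifolds are closed under taking open subsets and finite products.

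The next proposition is standard. Its first part is the sum theorem for neighborhood retracts~\cite{Hu65}. Its second part follows from the relative Mayer--Vietoris sequence, which applies because the inclusion of a closed ENR in an ENR is a cofibration.

\begin{proposition}
\label{prop:glue}
Let $Y_1$ and $Y_2$ be closed subsets of a Euclidean space such that $Y_1$, $Y_2$ and $Y_1\cap Y_2$ are ENRs. Then $Y_1\cup Y_2$ is an ENR. If $y\in Y_1\cap Y_2$ and $H_*(Y_1\mid y)=H_*(Y_2\mid y)=0$, then $H_{i+1}(Y_1\cup Y_2\mid y)\cong H_i(Y_1\cap Y_2\mid y)$ for every integer $i$.
\end{proposition}

A metric space $Y$ has the \emph{disjoint disks property} if any two maps $D^2\to Y$ can be uniformly approximated, arbitrarily well, by two maps $D^2\to Y$ with disjoint images. The integer $I(Y)$ in the next theorem is Quinn's index. The last item combines Quinn's resolution theorem with the approximation theorem of Edwards; also see~\cite{Dav86,BryFMW93}.

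\begin{theorem}[{Edwards~\cite{Edw80}, Quinn~\cite{Qui87}}]
\label{thm:EQ}
There is an integer-valued topological invariant $I$ of connected generalized manifolds of dimension at least five such that
\begin{itemize}
\item $I(U)=I(Y)$ for every non-empty connected open subset $U$ of $Y$,
\item $I(Y\times Y')=I(Y)I(Y')$,
\item $I(Y)=1$ if $Y$ is a topological manifold, and
\item if $I(Y)=1$ and $Y$ has the disjoint disks property, then $Y$ is a topological manifold.
\end{itemize}
\end{theorem}

A non-empty space $Y$ is \emph{$j$-connected} if every map $S^i\to Y$ with $0\le i\le j$ extends to $D^{i+1}$.

\begin{theorem}[{Wilder~\cite{Wil49}, Newman~\cite{New66}}]
\label{thm:sphere}
Every generalized $2$-manifold is a topological $2$-manifold. For $n\ge 5$, every $(n-1)$-connected compact topological $n$-manifold without boundary is homeomorphic to $S^n$.
\end{theorem}

Finally, a set $U\subseteq\RR^n$ is \emph{$1$-ULC} if for every $\varepsilon>0$, there is $\delta>0$ such that every map $S^1\to U$ with image of diameter less than $\delta$ extends to a map $D^2\to U$ with image of diameter less than $\varepsilon$. The next theorem is due to Bing~\cite{Bin61} for $n=3$, and to \v{C}ernavski\u{\i}~\cite{Cer73} and Daverman~\cite{Dav73} (also see Price and Seebeck~\cite{PriS74}) for $n\ge 5$. We state it combined with Brown's Schoenflies theorem for locally flat spheres~\cite{Bro62}.

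\begin{theorem}
\label{thm:flat}
Let $n=3$ or $n\ge 5$. If $X\subseteq\RR^n$ is homeomorphic to $S^{n-1}$ and $\RR^n\setminus X$ is $1$-ULC, then some homeomorphism of $\RR^n$ maps $X$ onto $S^{n-1}$.
\end{theorem}

\section{Inward deformations}
\label{sec:crit}

An \emph{inward deformation} of a non-empty compact set $F\subseteq\RR^n$ is a smooth map $h:[0,1]\times\RR^n\to\RR^n$, written as $h_t(x)=h(t,x)$, such that
\begin{itemize}
\item $h_0$ is the identity, $h_t$ is a diffeomorphism of $\RR^n$ for every $t<1$, $h_1$ is constant, and
\item $h_t(F)\subseteq\inte F$ for every $t\in(0,1]$.
\end{itemize}
The sets $h_t(F)$ are not required to be nested. The goal of this section is the following criterion.

\begin{theorem}
\label{thm:crit}
Let $h$ be an inward deformation of a non-empty compact set $F\subseteq\RR^n$. Suppose that either $n=3$, or $n\ge 6$ and there are a surjective linear map $L:\RR^n\to\RR^5$ and a positive integer $m$ such that
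\begin{equation}
Lh_t(x)=(1-t)^mLx\qquad\mbox{for all $t\in[0,1]$ and $x\in\RR^n$.}
\label{eq:L}
\end{equation}
Then $F$ is a flat ball.
\end{theorem}

We fix $F$, $h$, $L$ and $m$ for the whole section. If $n=3$, we set $L=0$ and $m=1$, so that \eqref{eq:L} holds in both cases. Let $X=\partial F$ and $F'=\RR^n\setminus\inte F$; then $F\cup F'=\RR^n$ and $F\cap F'=X$. Since $h_t(x)\to x$ as $t\to 0$, the set $F$ is the closure of its interior. Hence $\inte F'=\RR^n\setminus F$ and $\partial F'=X$. By taking complements, every bijection $g$ of $\RR^n$ satisfies
\begin{equation}
g(F)\subseteq\inte F\quad\Longrightarrow\quad g^{-1}(F')\subseteq\inte F'.
\label{eq:dual}
\end{equation}
We write $x\sim x'$ if $Lx'=\lambda Lx$ for some $\lambda>0$.

\subsection{Retraction onto the boundary}

Consider a smooth family $(g_t)_{t\in[0,T]}$ of diffeomorphisms of $\RR^n$ such that $g_0$ is the identity. We call it \emph{admissible} if there is a smooth function $b$ with $b(0,\cdot)=0$ and $Lg_t(x)=e^{b(t,x)}Lx$, and there is a compact set outside of which $g_t(x)=x$ and $b(t,x)=0$ for all $t$. If $(g_t)$ is admissible, then so is $(g_t^{-1})$, as witnessed by the function $-b(t,g_t^{-1}(x))$. Differentiation with respect to $t$ shows that the admissible families are exactly the flows of smooth compactly supported time-dependent vector fields $V$ such that
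\begin{equation}
LV(t,x)=a(t,x)Lx
\label{eq:field}
\end{equation}
for a smooth compactly supported function $a$. The two descriptions are related by $\partial_tg_t(x)=V(t,g_t(x))$ and $\partial_tb(t,x)=a(t,g_t(x))$.

The proof of the first lemma iterates the cut-off argument behind the isotopy extension theorem.

\begin{lemma}
\label{lm:squeeze}
Let $A\subseteq\RR^n$ be closed and let $(g_t)_{t\in[0,T]}$, $T>0$, be an admissible family such that $g_t(A)\subseteq\inte A$ for all $t\in(0,T]$. There is a map $r:g_T^{-1}(A)\to A$ such that $r(x)=x$ if $x\in A$, $r(x)\in\partial A$ if $x\notin A$, and $r(x)\sim x$ for all $x$.
\end{lemma}

\begin{proof}
Let $V$ and $a$ be as in \eqref{eq:field}, and let $C$ be an upper bound on $\lVert V\rVert$ and $\lvert a\rvert$. For $j\ge 0$, set $t_j=2^{-j}T$ and $A_j=g_{t_j}^{-1}(A)$. Note that $A\subseteq\inte A_j$. Choose a smooth function $\chi_j:\RR^n\to[0,1]$ that is one on $A$ and zero outside $\inte A_{j+1}$, and let $\varphi_j$ be the diffeomorphism given by the flow of $\chi_jV$ from time $0$ to time $t_j$.

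A trajectory of $V$ that starts in $A$ at time $0$ stays in $A$, so it is also a trajectory of $\chi_jV$. Hence, $\varphi_j$ and $g_{t_j}$ agree on $A$. Further, $\varphi_j$ fixes all points outside $A_{j+1}$, and so it maps $A_{j+1}$ onto itself. It follows that the diffeomorphism $q_j=\varphi_j^{-1}\circ g_{t_j}$ fixes every point of $A$ and satisfies
\[q_j(A_j)=\varphi_j^{-1}(A)\subseteq A_{j+1}.\]
The field $\chi_jV$ satisfies \eqref{eq:field} with $\chi_ja$ in place of $a$. Therefore, each of $g_{t_j}$, $\varphi_j$ and their inverses moves a point $x$ by at most $Ct_j$ and multiplies $Lx$ by a scalar between $e^{-Ct_j}$ and $e^{Ct_j}$.

Since $\sum t_j$ is finite, the maps $r_j=q_j\circ\cdots\circ q_0$ converge uniformly to a map $r$, which fixes every point of $A$ and satisfies $r(x)\sim x$. Let $x\in A_0$. The point $r_j(x)$ lies in $A_{j+1}$, and so its distance from $A$ is at most $Ct_{j+1}$. Thus $r(x)\in A$. If $x\notin A$, then $r_j(x)\notin A$ for all $j$ because $r_j$ is a bijection fixing $A$ pointwise, and so $r(x)\notin\inte A$.
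\end{proof}

\begin{lemma}
\label{lm:retract}
For every compact set $K\subseteq F'$, there are a compact neighborhood $N$ of $X$ containing $K$ and a retraction $r:N\to X$ such that $r(x)\sim x$ for all $x\in N$. In particular, $X$, $F$ and $F'$ are ENRs.
\end{lemma}

\begin{proof}
The value of the constant map $h_1$ lies in $\inte F$, so there is $T\in(0,1)$ with $h_T(K)\subseteq F$. The family $(h_t)_{t\in[0,T]}$ is the flow of the smooth field $V(t,x)=(\partial_th)(t,h_t^{-1}(x))$, and \eqref{eq:L} gives $LV(t,x)=-\frac{m}{1-t}Lx$. Multiply $V$ by a smooth compactly supported function equal to one on $h([0,T]\times(F\cup K))$. The flow $(g_t)_{t\in[0,T]}$ of the resulting field is admissible and agrees with $(h_t)$ on $F\cup K$.

We apply Lemma~\ref{lm:squeeze} to $F$ and $(g_t)$ to get a map $r^+$ defined on $g_T^{-1}(F)$. By \eqref{eq:dual}, we can also apply it to $F'$ and $(g_t^{-1})$ to get a map $r^-$ defined on $g_T(F')$. The two domains are neighborhoods of $F$ and $F'$, respectively, and both contain $K$. Let $N$ be their intersection, and let $r$ be equal to $r^+$ on $N\cap F'$ and to $r^-$ on $N\cap F$. Both these restrictions take values in $X$ and are the identity on $X$, so $r$ is the required retraction.

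Finally, the neighborhood $F\cup N$ of $F$ retracts onto $F$ by the map equal to the identity on $F$ and to $r$ on $N\cap F'$. The case of $F'$ is symmetric.
\end{proof}

\subsection{Topology of the boundary}

We next verify the assumptions of Theorems~\ref{thm:EQ}--\ref{thm:flat}.

\begin{lemma}
\label{lm:gen}
The set $X$ is an $(n-2)$-connected generalized $(n-1)$-manifold. If $n\ge 6$, then $I(X)=1$.
\end{lemma}

\begin{proof}
Consider a map $f:S^i\to X$ with $0\le i\le n-2$. Let $B$ be a closed Euclidean ball containing $F$, and choose $T\in(0,1)$ with $h_T(B)\subseteq\inte F$. By \eqref{eq:dual}, the maps $h_t^{-1}\circ f$, $t\in[0,T]$, form a homotopy in $F'$. The last of them takes values in $\RR^n\setminus B$, which is an $(n-2)$-connected subset of $F'$. Hence, $f$ extends to a map $D^{i+1}\to F'$. Apply Lemma~\ref{lm:retract} with $K$ being the image of this extension. Composing the extension with $r$ gives an extension of $f$ with values in $X$. So, $X$ is $(n-2)$-connected.

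Let $x\in X$. The maps $h_t$, $t\in[0,1/2]$, send the pair $(F,F\setminus\{x\})$ to itself, and $h_{1/2}$ sends all of $F$ to $F\setminus\{x\}$. Thus $H_*(F\mid x)=0$. In the same way, the maps $h_t^{-1}$ show that $H_*(F'\mid x)=0$. Lemma~\ref{lm:retract} and Proposition~\ref{prop:glue} yield $H_i(X\mid x)\cong H_{i+1}(\RR^n\mid x)$ for all $i$, and so $X$ is a generalized $(n-1)$-manifold.

Suppose that $n\ge 6$ and consider
\[Y=(F\times\{0\})\cup(X\times[0,\infty))\subseteq\RR^{n+1}.\]
The set $Y$ is an ENR by Proposition~\ref{prop:glue}, and it is connected because $h$ contracts $F$ to a point. Its open subsets $\inte F\times\{0\}$ and $X\times(0,\infty)$ are generalized $n$-manifolds. Each remaining point has the form $y=(x,0)$ with $x\in X$. Translation in the last coordinate shows that $H_*(X\times[0,\infty)\mid y)=0$, and so $H_{i+1}(Y\mid y)\cong H_i(X\mid x)$ by Proposition~\ref{prop:glue}. Hence, $Y$ is a generalized $n$-manifold. The space $Y\times\RR^5$ has an open subset homeomorphic to $X\times\RR^6$ and another one homeomorphic to $\RR^{n+5}$. Theorem~\ref{thm:EQ} now gives
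\[I(X)=I(X\times\RR^6)=I(Y\times\RR^5)=I(\RR^{n+5})=1.\qedhere\]
\end{proof}

\begin{lemma}
\label{lm:ulc}
The set $\RR^n\setminus X$ is $1$-ULC.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. Choose $T\in(0,1)$ such that all the maps $h_t$ and $h_t^{-1}$ with $t\le T$ move every point at distance at most one from $X$ by less than $\varepsilon/3$. Since $X$ is compact, there is a positive $\delta<\min\{1,\varepsilon/3\}$ such that the $\delta$-neighborhood $U$ of $X$ satisfies $h_T(U)\subseteq\inte F$ and $h_T^{-1}(U)\subseteq\inte F'$.

Let $f:S^1\to\RR^n\setminus X$ have image of diameter less than $\delta$, and extend it to a map $\bar f$ from $D^2$ to the convex hull of this image. We are done if $\bar f$ avoids $X$. Otherwise, $\bar f$ takes values in $U$. The loop $f$ lies either in $\inte F$ or in $\inte F'$. In the first case, the annulus formed by the loops $h_t\circ f$, $t\in[0,T]$, together with the disk $h_T\circ\bar f$ is an extension of $f$ inside $\inte F$ of diameter at most $\delta+2\varepsilon/3<\varepsilon$. In the second case, we use $h_t^{-1}$ in place of $h_t$.
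\end{proof}

The surjectivity of $L$ is needed only in the next lemma. The lemma is in the spirit of the known fact that multiplying a generalized manifold by a Euclidean factor can produce the disjoint disks property~\cite{Dav86}. We have no product structure on $X$, but the direction of $Lx$ can serve in place of the Euclidean factor.

\begin{lemma}
\label{lm:ddp}
If $n\ge 6$, then $X$ has the disjoint disks property.
\end{lemma}

\begin{proof}
After a linear change of coordinates, $L$ is the projection of $\RR^5\times\RR^{n-5}$ onto its first factor. Let $\Omega=\{x:Lx\ne 0\}$, and define $\psi:\Omega\to S^4$ by $\psi(x)=Lx/\lVert Lx\rVert$. The map
\begin{equation}
(x',x'')\mapsto\left(x'/\lVert x'\rVert,\ (\log\lVert x'\rVert,x'')\right)
\label{eq:chart}
\end{equation}
is a homeomorphism from $\Omega$ to $S^4\times\RR^{n-4}$ whose first component is $\psi$. Let $r:N\to X$ be given by Lemma~\ref{lm:retract} with $K=\emptyset$. Then $r$ maps $N\cap\Omega$ to $X\cap\Omega$ and preserves $\psi$. Since $r$ is uniformly continuous and fixes $X$, it moves points close to $X$ only slightly.

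Consider two maps $f_1,f_2:D^2\to X$. We perturb them in two steps, each of which can be made arbitrarily small.

\emph{Step 1.} Approximate $f_1$ and $f_2$ on $D^2$ by polynomial maps $P_1,P_2:\RR^2\to\RR^n$. The sets $LP_i(\RR^2)$ have measure zero in $\RR^5$, so after small translations we may assume that they avoid the origin. By Sard's theorem, the map
\[\RR^2\times\RR^2\times(0,\infty)\to\RR^5,\qquad (u,v,\lambda)\mapsto\lambda LP_2(v)-LP_1(u),\]
has arbitrarily small regular values $w$. Replace $P_1$ with $P_1+(w,0)$ for such a value, small enough that $P_1(D^2)$ remains in $\Omega$. The domain and the target of the displayed map both have dimension five, so the solutions of $LP_1(u)=\lambda LP_2(v)$ are now isolated. The solutions with $u,v\in D^2$ form a compact set, since they satisfy $\lambda=\lVert LP_1(u)\rVert/\lVert LP_2(v)\rVert$. Hence, there are finitely many of them. If the approximations are close enough, then $P_i(D^2)\subseteq N$, and the maps $f'_i=r\circ P_i:D^2\to X\cap\Omega$ are as close to $f_i$ as we wish. As $r$ preserves $\psi$, the set
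\[Z=\{(u,v)\in D^2\times D^2:\ \psi(f'_1(u))=\psi(f'_2(v))\}\]
is finite.

\emph{Step 2.} Let $x\in X\cap\Omega$ and let $\Lambda\cong\RR^{n-4}$ be the fiber of $\psi$ containing $x$. We claim that $x$ is not an isolated point of $X\cap\Lambda$. By \eqref{eq:L}, the fiber $\Lambda$ contains the points $h_t(x)\in\inte F$ and $h_t^{-1}(x)\notin F$ for all $t\in(0,1)$, and these points tend to $x$ as $t\to 0$. So, every punctured ball around $x$ in $\Lambda$ meets both $\inte F$ and $\RR^n\setminus F$. Such a punctured ball is connected as $n-4\ge 2$, and hence it meets $X$. This proves the claim.

Let $u_1,\ldots,u_\ell$ be the distinct first entries of the pairs in $Z$, and let $E$ be the finite set $\{f'_2(v):(u,v)\in Z\}$. For $x\in\Omega$ and $w\in\RR^{n-4}$, write $x*w$ for the point obtained from $x$ by adding $w$ to its second component in \eqref{eq:chart}. By the claim, there are arbitrarily small vectors $w_1,\ldots,w_\ell$ with $f'_1(u_j)*w_j\in X\setminus E$. Fix maps $\beta_j:D^2\to[0,1]$ such that $\beta_j(u_j)=1$ and $\beta_j(u_i)=0$ for $i\ne j$, and set
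\[f''_1(u)=r\Bigl(f'_1(u)*\sum_{j=1}^{\ell}\beta_j(u)w_j\Bigr).\]
For small enough vectors $w_j$, this is a well-defined map $D^2\to X$ as close to $f'_1$ as we wish, and $\psi\circ f''_1=\psi\circ f'_1$. Suppose that $f''_1(u)=f'_2(v)$. Then $(u,v)\in Z$, so $f'_2(v)\in E$ and $u=u_j$ for some $j$. However, $f''_1(u_j)=f'_1(u_j)*w_j\notin E$. Hence, $f''_1$ and $f'_2$ have disjoint images.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
If $n=3$, then $X$ is a compact simply connected surface without boundary by Lemma~\ref{lm:gen} and Theorem~\ref{thm:sphere}, so it is homeomorphic to $S^2$. If $n\ge 6$, then $X$ is a topological manifold without boundary by Lemmas~\ref{lm:gen} and~\ref{lm:ddp} and Theorem~\ref{thm:EQ}, and it is homeomorphic to $S^{n-1}$ by Theorem~\ref{thm:sphere}. In both cases, Lemma~\ref{lm:ulc} and Theorem~\ref{thm:flat} give a homeomorphism of $\RR^n$ that maps $X$ onto $S^{n-1}$. The image of $F$ is a compact set with non-empty interior and with boundary $S^{n-1}$. The only such set is $D^n$.
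\end{proof}

\section{Direct sums}
\label{sec:large}

We now construct inward deformations of feasible regions. Weighted direct sums also underlie the dimension bounds in~\cite{ErdLS79,GleHKKKL17,GarKMP23,KraLPS23}. Our use of them is modeled on the familiar fact that the interior of a subsemigroup of a topological group is an ideal of the subsemigroup.

\begin{lemma}
\label{lm:sum}
For every $k\ge 2$, there are an inward deformation $h$ of $F_k$ and a point $y$ such that
\begin{equation}
h_t(x)_\sigma=(1-t)^{\lvert\sigma\rvert}x_\sigma+t^{\lvert\sigma\rvert}y_\sigma
\label{eq:indec}
\end{equation}
for every indecomposable $\sigma\in\PP^L_k$.
\end{lemma}

\begin{proof}
For $x,y\in\RR^{\PP^L_k}$ and $t\in[0,1]$, define $x\oplus_ty\in\RR^{\PP^L_k}$ by
\begin{equation}
(x\oplus_ty)_\sigma=(1-t)^{\lvert\sigma\rvert}x_\sigma+t^{\lvert\sigma\rvert}y_\sigma+\sum_{\sigma=\alpha\oplus\beta}\binom{\lvert\sigma\rvert}{\lvert\alpha\rvert}(1-t)^{\lvert\alpha\rvert}t^{\lvert\beta\rvert}p_\alpha(x)p_\beta(y),
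\label{eq:sum}
\end{equation}
where $\alpha$ and $\beta$ are non-empty and $p_\alpha$ and $p_\beta$ are the polynomials from Theorem~\ref{thm:dim}. Suppose that $x$ and $y$ are the density vectors of permutons $\Pi$ and $\Pi'$. Place a scaled copy of $\Pi$ of mass $1-t$ in $[0,1-t]^2$ and a scaled copy of $\Pi'$ of mass $t$ in $[1-t,1]^2$. Conditioning on the number of sampled points in the first square shows that the resulting permuton has the density vector $x\oplus_ty$. Hence, $x\oplus_ty\in F_k$ whenever $x,y\in F_k$.

The last sum in \eqref{eq:sum} involves only coordinates indexed by permutations of size smaller than $\lvert\sigma\rvert$. So, if $t<1$ and $y$ are fixed, the map $x\mapsto x\oplus_ty$ has a polynomial inverse, which is found by solving for the coordinates in the order of size. Likewise, $y\mapsto x\oplus_ty$ is a diffeomorphism for any fixed $t>0$ and $x$.

Use Theorem~\ref{thm:dim} to choose $y\in\inte F_k$, and set $h_t(x)=x\oplus_ty$. The map $h$ is polynomial, $h_0$ is the identity, $h_t$ is a diffeomorphism for $t<1$, and $h_1$ is constantly $y$. If $x\in F_k$ and $t>0$, then $y'\mapsto x\oplus_ty'$ is an open map that sends $F_k$ to $F_k$, and so $h_t(x)\in\inte F_k$. Finally, the last sum in \eqref{eq:sum} is empty if $\sigma$ is indecomposable.
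\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\ne 3$]
The set $F_2$ is the interval $[0,1]$. Let $k\ge 4$, and let $h$ and $y$ be as in Lemma~\ref{lm:sum}. The six permutations of size four that begin with $4$ are indecomposable; in particular, $\lvert\PP^L_k\rvert\ge 6$. Let $P:\RR^{\PP^L_k}\to\RR^6$ be the projection onto the corresponding six coordinates. By \eqref{eq:indec}, we have $Ph_t(x)=(1-t)^4Px+t^4Py$. Let $L$ be the composition of $P$ with a linear surjection $\RR^6\to\RR^5$ whose kernel contains $Py$. Then \eqref{eq:L} holds with $m=4$, and Theorem~\ref{thm:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Given two graphons or two tournamentons, place their scaled copies on $[0,1-t]^2$ and $(1-t,1]^2$. On $[0,1-t]\times(1-t,1]$, use the value zero for graphons and one for tournamentons. For graphons, the densities of connected graphs in the result are given by \eqref{eq:sum} without the last sum, with the size being the number of vertices. For tournamentons, the densities of Lyndon tournaments are given by \eqref{eq:sum} without the binomial coefficients, with the polynomials taken from Theorem~\ref{thm:dimother}. That theorem also provides an interior point $y$. So, the proof of Lemma~\ref{lm:sum} yields an inward deformation of the region that satisfies \eqref{eq:indec} for all connected graphs, respectively for all strongly connected tournaments.

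For graphs with $k=2$ and tournaments with $k=3$, the region is a compact connected subset of $\RR$ with non-empty interior, and so it is a flat ball. For graphs with $k=3$ and tournaments with $k=4$, the ambient dimension is three, and Theorem~\ref{thm:crit} applies. For all larger $k$, we define $L$ as in the previous proof, using the six connected graphs with four vertices ($m=4$) or the six strongly connected tournaments with five vertices ($m=5$), and apply Theorem~\ref{thm:crit} again.
\end{proof}

Although the boundary of $F_k$ is topologically flat, it has a cusp at the origin.

\begin{proof}[Proof of Proposition~\ref{prop:lip}]
Let $n=\lvert\PP^L_k\rvert$. No increasing permutation belongs to $\PP^L_k$, so the permuton supported on the increasing diagonal shows that $0\in F_k$. For any permuton $\Pi$, the numbers $d(21,\Pi)$ and $d(321,\Pi)$ are the edge and triangle densities of the graphon on the probability space $([0,1]^2,\Pi)$ in which two points are adjacent if they form an inversion. The Kruskal--Katona bound (see~\cite{Lov12}) gives $0\le x_{321}\le x_{21}^{3/2}$ for all $x\in F_k$. Hence, the points of $F_k$ at distance at most $\rho$ from $0$ form a set of volume $O(\rho^{n+1/2})$. If $F_k$ were a bi-Lipschitz image of $D^n$, this volume would be at least $c\rho^n$ for some $c>0$ and all small $\rho$.
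\end{proof}

\section{Patterns of size three}
\label{sec:three}

The boundary of $F_3$ has dimension four, where Theorem~\ref{thm:EQ} is not available. Instead, we find a linear flow that moves the region strictly into itself.

We view vectors $z\in\RR^6$ as formal linear combinations of $123$, $132$, $213$, $231$, $312$ and $321$, in this order. Let $H$ and $H_0$ consist of the vectors with the sum of coordinates equal to one and zero, respectively. Let $R\subseteq H$ be the set of the vectors of densities of these six patterns in permutons. The map
\[z\mapsto\left(\tfrac13(z_{132}+z_{213}+2z_{231}+2z_{312}+3z_{321}),\ z_{132},\ z_{231},\ z_{312},\ z_{321}\right)\]
is an affine bijection from $H$ to $\RR^{\PP^L_3}$ that sends $R$ onto $F_3$. So, we can work with $R$; its interior is always taken in $H$.

Throughout the section, $v$ ranges over the eight non-zero vectors in $\{-1,0,1\}^2$. Represent a pattern $\sigma$ of size three by three points in $(0,1)^2$, translate one of them, chosen uniformly at random, by $v$, and let $M_v\sigma\in H$ be the distribution of the resulting pattern. Extend $M_v$ linearly to $\RR^6$ and set $Q_v=M_v-{\rm Id}$. Note that $Q_v$ maps $\RR^6$ to $H_0$.

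\begin{lemma}
\label{lm:moves}
If $G=\sum_vc_vQ_v$ with all $c_v\ge 0$, then $e^GR\subseteq R$.
\end{lemma}

\begin{proof}
Let $z\in R$ be the density vector of a permuton $\Pi$ and let $\varepsilon>0$ be small. Sample a point from $\Pi$, translate it by $v$ with probability $\varepsilon c_v/3$ for each $v$, and leave it in place with the remaining probability. The distribution of the resulting point has atomless marginals, so its density vector belongs to $R$. Among three independent such points, more than one is translated with probability $O(\varepsilon^2)$. Hence, this density vector is $z+\varepsilon Gz+O(\varepsilon^2)=e^{\varepsilon G}z+O(\varepsilon^2)$, uniformly in $z$. Repeating the construction $j$ times with $\varepsilon=1/j$ gives a point of $R$ at distance $O(1/j)$ from $e^Gz$. The lemma follows since $R$ is closed.
\end{proof}

We next compute the maps $M_v$. Let ${\bf 1}$ be the all-one vector, and let $\sigma^r$ and $\sigma^c$ be the reverse and the complement of $\sigma$. Listing the six ways of moving an entry to the front or to the end gives the first of the following identities, and the second is symmetric:
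\begin{equation}
(M_{(1,0)}+M_{(-1,0)})\sigma=\tfrac13({\bf 1}+\sigma-\sigma^r),\qquad
(M_{(0,1)}+M_{(0,-1)})\sigma=\tfrac13({\bf 1}+\sigma-\sigma^c).
\label{eq:side}
\end{equation}
The outcome of a diagonal translation depends only on the pattern of the two points that stay in place:
\begin{equation}
\begin{array}{c|cccc}
v&(1,1)&(-1,-1)&(1,-1)&(-1,1)\\\hline
12&123&123&231&312\\
21&213&132&321&321
\end{array}
\label{eq:corner}
\end{equation}
Let $Q=\sum_vQ_v$. From \eqref{eq:side} and \eqref{eq:corner}, we obtain
\[Q=\frac13\begin{pmatrix}
10&6&6&4&4&0\\
2&5&3&3&3&5\\
2&3&5&3&3&5\\
5&3&3&5&3&2\\
5&3&3&3&5&2\\
0&4&4&6&6&10
\end{pmatrix}-8\,{\rm Id}.\]
The vector $z_*=\frac1{48}(10,7,7,7,7,10)\in H$ satisfies $Qz_*=0$. The vectors
\begin{gather*}
b_1=(2,-1,-1,1,1,-2),\qquad b_2=(2,-3,-3,3,3,-2),\qquad b_3=(0,-1,1,0,0,0),\\
b_4=(0,0,0,1,-1,0),\qquad b_5=(2,-1,-1,-1,-1,2)
\end{gather*}
form a basis of $H_0$, and they are eigenvectors of $Q$ with eigenvalues $-\frac{16}3$, $-\frac{20}3$, $-\frac{22}3$, $-\frac{22}3$ and $-8$. In particular, $e^{sQ}z\to z_*$ as $s\to\infty$ for every $z\in H$.

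\begin{lemma}
\label{lm:span}
The vectors $Q^jQ_vz_*$, taken over all $v$ and all $j\ge 0$, span $H_0$.
\end{lemma}

\begin{proof}
Two random points of a pattern distributed as $z_*$ form $12$ with probability $1/2$. So, \eqref{eq:side} and \eqref{eq:corner} yield
\begin{gather*}
(Q_{(1,1)}+Q_{(-1,-1)}-Q_{(1,-1)}-Q_{(-1,1)})z_*=b_1-b_2/2,\\
(Q_{(1,1)}-Q_{(-1,-1)})z_*=b_3/2,\qquad (Q_{(1,-1)}-Q_{(-1,1)})z_*=b_4/2,\\
(Q_{(1,0)}+Q_{(-1,0)})z_*=-b_5/24.
\end{gather*}
The span is invariant under $Q$ and the eigenvalues of $b_1$ and $b_2$ differ. Hence, it contains all of $b_1,\ldots,b_5$.
\end{proof}

In the language of control theory, Lemma~\ref{lm:span} is the Kalman rank condition at $z_*$. We use analyticity to transfer it to all trajectories.

\begin{lemma}
\label{lm:strict}
For every $t>0$, we have $e^{tQ}R\subseteq\inte R$.
\end{lemma}

\begin{proof}
Fix $z\in R$ and $t>0$, and set $w_v(s)=e^{-sQ}Q_ve^{sQ}z\in H_0$. We first show that the vectors $w_v(s)$ with $s\in(0,t)$ span $H_0$. Suppose that a non-zero linear functional $\xi$ on $H_0$ vanishes on all of them. By analyticity, $\xi(w_v(s))=0$ for all $s\in\RR$. Define $Q_{v,0}=Q_v$ and $Q_{v,j+1}=Q_{v,j}Q-QQ_{v,j}$. Differentiating $j$ times, we get
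\[\xi\left(e^{-sQ}Q_{v,j}e^{sQ}z\right)=0\qquad\mbox{for all $s\in\RR$.}\]
Normalize the functionals $\xi\circ e^{-sQ}$ on $H_0$ to have norm one, and let $\xi_\infty$ be their limit along a sequence $s\to\infty$. Then $\xi_\infty\ne 0$ and $\xi_\infty(Q_{v,j}z_*)=0$ for all $v$ and $j$. Since $Qz_*=0$, we have $Q_{v,j}z_*=(-Q)^jQ_vz_*$, which contradicts Lemma~\ref{lm:span}.

Choose a basis $w_{v_1}(s_1),\ldots,w_{v_5}(s_5)$ of $H_0$ with $s_i\in(0,t)$; by continuity, we may assume that the $s_i$ are distinct. Let $\delta>0$ be small enough that the intervals $J_i=[s_i,s_i+\delta]$ are disjoint subsets of $(0,t)$ and the five vectors $\int_{J_i}w_{v_i}(s)\,{\rm d}s$ are linearly independent. For $c\in(-1,1)^5$, let $\zeta$ be the solution of
\[\zeta(0)=z,\qquad
\zeta'(s)=\begin{cases}(Q+c_iQ_{v_i})\zeta(s)&\mbox{if $s\in J_i$,}\\ Q\zeta(s)&\mbox{if $s\notin J_1\cup\cdots\cup J_5$,}\end{cases}\]
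and set $\Phi(c)=\zeta(t)$. Lemma~\ref{lm:moves} implies that $\Phi(c)\in R$. The map $\Phi$ is smooth, $\Phi(0)=e^{tQ}z$, and variation of constants gives
\[\frac{\partial\Phi}{\partial c_i}(0)=e^{tQ}\int_{J_i}w_{v_i}(s)\,{\rm d}s.\]
These derivatives form a basis of $H_0$. By the Inverse Function Theorem, the image of $\Phi$ contains a neighborhood of $e^{tQ}z$ in $H$.
\end{proof}

It remains to straighten the region along the flow. Galashin, Karp and Lam~\cite{GalKL22} used contracting flows in this way to prove that the totally nonnegative Grassmannian is a ball.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k=3$]
The point $z_*$ lies in $R$ because it is the limit of $e^{sQ}z$ for any $z\in R$. Since $z_*=e^Qz_*$, Lemma~\ref{lm:strict} gives $z_*\in\inte R$. Equip $H_0$ with the inner product in which $b_1,\ldots,b_5$ are orthonormal, and let $\Sigma$ be its unit sphere. As the five eigenvalues are negative, the map
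\[\gamma(\theta,s)=z_*+e^{sQ}\theta\]
is a homeomorphism from $\Sigma\times\RR$ to $H\setminus\{z_*\}$.

For $\theta\in\Sigma$, the set of those $s$ with $\gamma(\theta,s)\in R$ is closed, it is non-empty as $z_*\in\inte R$, and it is bounded from below as $R$ is bounded. Let $\tau(\theta)$ be its minimum. The point $\gamma(\theta,s)$ lies in $H\setminus R$ if $s<\tau(\theta)$, and it lies in $\inte R$ if $s>\tau(\theta)$ by Lemma~\ref{lm:strict}. Both these sets are open, so $\tau$ is continuous, and hence bounded. Consequently, the map that sends $\gamma(\theta,s)$ to $e^{(s-\tau(\theta))Q}\theta$ and $z_*$ to $0$ is a homeomorphism from $H$ to $H_0$. It maps $R$ onto the closed unit ball of $H_0$, and so $F_3$ is a flat ball.
\end{proof}

\end{document}
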